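\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Orbital stability of Julia--Zee dyons]{Orbital stability of Julia--Zee dyons: the case of positive Higgs coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Julia--Zee dyons of the $SU(2)$ Yang--Mills--Higgs equations with Higgs coupling $\lambda>0$. They are relative equilibria, labelled by the value $\nu\in[0,1)$ of the electric potential at infinity. We prove that they are non-degenerate local minimizers of the energy at fixed electric charge, and hence orbitally stable under perturbations with no symmetry. This holds for every $\nu$ if $\lambda$ is small or large, and for every $\lambda$ if $\nu^2\le1/2$. The remaining bounded set of parameters is left open.
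\end{abstract}
\maketitle

\section{Introduction}
The \emph{Julia--Zee dyon} \cite{JZ} is the electrically charged companion of the 't~Hooft--Polyakov monopole, and the basic example of a smooth soliton with both electric and magnetic charge. Its existence for positive Higgs coupling $\lambda$ was proved in \cite{SW}; see also \cite{Y}. We address its stability under arbitrary small perturbations.

For $\lambda=0$ the dyon is explicit \cite{PS} and saturates a lower bound on the energy in terms of the charges \cite{Bo,CPNS}. For $\lambda>0$ that bound is not attained. The construction in \cite{SW} gives a critical point of an indefinite functional among spherically symmetric fields, and says nothing about other perturbations. There is a numerical stability analysis of the uncharged monopole \cite{Ba}, and dyons have been studied in lattice simulations \cite{Ya}. We know of no published proof of stability for a dyon with $\lambda>0$.

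A dyon rotates uniformly under the unbroken $U(1)$ symmetry, so it is a relative equilibrium. The energy-momentum method \cite{GSS,DR} reduces its stability to a coercivity estimate for a Hessian. For static vortices such estimates are obtained from the positivity of the translation mode, by a Perron--Frobenius argument \cite{Mi,GS}. We use this idea too, but it does not suffice, because the Coulomb repulsion produces couplings of the wrong sign. The main work is to control them. Gauss's law allows us to choose the perturbation of the electric potential freely, and we combine suitable choices with pointwise inequalities between the electric and magnetic fields of the dyon.

Section~\ref{s:method} describes the setting and reduces stability to coercivity. The main result, Theorem~\ref{main}, is stated in Section~\ref{s:main}. Section~\ref{s:lemmas} contains lemmas on the profile and on the Hessian. The proof is completed in Sections~\ref{s:moderate} and~\ref{s:limits}, and Section~\ref{s:link} compares it with the case $\lambda=0$.

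\section{The energy-momentum method for dyons}\label{s:method}
\subsection{The field equations}
We identify $\mathfrak{su}(2)$ with $(\R^3,\times)$. A connection $A'$ on $\R^3$ has covariant derivative $D'=\nabla+A'\times$, curvature $F'$ and magnetic field $B'_i=\frac12\epsilon_{ikl}F'_{kl}$. Given a Higgs field $\Phi'$ and an electric potential $\Theta'$, put $E=D'\Theta'-\partial_tA'$ and $\Pi=\Phi'\times\Theta'-\partial_t\Phi'$. The Lagrangian is $\frac12\|E\|_2^2+\frac12\|\Pi\|_2^2-\mathcal U$, where
\[
\mathcal U=\int\tfrac12|B'|^2+\tfrac12|D'\Phi'|^2+\tfrac\lambda4(1-|\Phi'|^2)^2 .
\]
The energy and the electric charge,
\[
\mathcal H=\tfrac12\|E\|_2^2+\tfrac12\|\Pi\|_2^2+\mathcal U,\qquad \mathcal Q=\int E\cdot D'\Phi',
\]
are constants of the motion. Gauss's law reads
\begin{equation}\label{gauss}
\int E\cdot D'\theta+\Pi\cdot(\Phi'\times\theta)=0\qquad\forall\theta\in C_c^\infty .
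\end{equation}

Write $r=|x|$ and $n=x/r$. Unprimed fields will always be those of the dyon.

\medskip\noindent{\bf Hypothesis A.} We have $\lambda>0$ and $0\le\nu<1$. The fields
\[
A_i=(w-1)\,n\times\partial_in,\qquad\Phi=hn,\qquad\Theta=jn,\qquad j=\nu k,
\]
are smooth on $\R^3$. The functions $w,h,k$ of $r$ solve
\begin{equation}\label{ode}
w''=(\chi^2-b)w,\qquad(r^2h')'=2w^2h-r^2qh,\qquad(r^2k')'=2w^2k,
\end{equation}
where
\[
\chi^2=h^2-j^2,\qquad b=(1-w^2)/r^2,\qquad q=\lambda(1-h^2).
\]
Moreover $0<w,h<1$ on $(0,\infty)$, and $(w,h,k)$ goes from $(1,0,0)$ at $r=0$ to $(0,1,1)$ at infinity.
\medskip

These are the Julia--Zee dyons. They exist for all such $\lambda,\nu$ \cite{SW,Y}, and we do not need their uniqueness. The sign of $\nu$ is immaterial. By \eqref{ode}, $w$ and $1-h$ decay exponentially and $1-k=O(1/r)$. The fields $F$, $D\Phi$, $D\Theta$ and their covariant derivatives are $O(r^{-2})$. We put $\Psi=(A,\Phi)$.

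\subsection{Orbital stability and coercivity}
For a Lie algebra valued function we write $v=v_\parallel n+v_\perp$ with $v_\perp\cdot n=0$. Let $\Y$ and $\X$ be the completions of $C_c^\infty$ for the norms
\[
\|v\|_\Y^2=\|Dv\|_2^2+\|\Phi\times v\|_2^2,\qquad
\|u\|^2=\sum_i\|a_i\|_\Y^2+\|D\varphi\|_2^2+\|\varphi\|_2^2,\quad u=(a,\varphi).
\]
Smooth fields with compact support in $\R^3\setminus\{0\}$, which we call test fields, are dense. The Kato, Sobolev and Hardy inequalities give $\|v\|_6+\|v/r\|_2\le C\|Dv\|_2$. Since $v_\perp\in L^2\cap L^6$ and $n\times n=0$,
\begin{equation}\label{prod}
\|v\times v'\|_2\le C\|v\|_\Y\|v'\|_\Y .
\end{equation}

A \emph{state} is a triple $\Upsilon=(\Psi+u,E,\Pi)$ with $u\in\X$ and $E,\Pi\in L^2$, satisfying \eqref{gauss}. The dyon is $\Upsilon_*=(\Psi,D\Theta,0)$. A \emph{representative} of $\Upsilon$ is a state obtained from it by a translation and a gauge transformation in $H^2_{loc}(\R^3,SO(3))$. We set
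\[
d(\Upsilon)^2=\inf\big(\|u\|^2+\|E-D\Theta\|_2^2+\|\Pi\|_2^2\big),
\]
the infimum being over all representatives.

We consider solutions that are continuous in $\X\times L^2\times L^2$ and conserve $\mathcal H$ and $\mathcal Q$; for the Cauchy problem see \cite{EM,BO}. The dyon is \emph{orbitally stable} if $d(\Upsilon(t))\le Cd(\Upsilon(0))$ along every such solution for which $d(\Upsilon(0))$ is small.

The Lyapunov function is $\mathcal L=\mathcal H-\nu\mathcal Q$. We compare it with the indefinite action
\[
S(u,\alpha)=\mathcal U(A',\Phi')-\tfrac12\|D'\Theta'\|_2^2-\tfrac12\|\Phi'\times\Theta'\|_2^2,\qquad(A',\Phi')=\Psi+u,\quad\Theta'=\Theta+\alpha .
\]
By \eqref{prod}, $S$ is a continuous polynomial on $\X\times\Y$, and by \eqref{ode} the origin is a critical point. Let $S''$ be its Hessian there, viewed as a quadratic form. Since $S''(0,\alpha)=-\|\alpha\|_\Y^2$,
\[
\hat S(u)=\max_{\alpha\in\Y}S''(u,\alpha)
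\]
is a continuous quadratic form. The maximizer $\alpha_*(u)$ is a bounded linear function of $u$.

The symmetries give the directions
\[
\gamma\theta=(D\theta,\Phi\times\theta),\quad\theta\in C_c^\infty,\qquad T_c=(c_iF_{ik},\,c_iD_i\Phi),\quad c\in\R^3 .
\]
Let $\N$ be their closed span in $\X$.

\begin{proposition}\label{prop}
Suppose that Hypothesis A holds and that, for some $c>0$,
\begin{equation}\label{coer}
\hat S(u)\ge c\operatorname{dist}(u,\N)^2\qquad\forall u\in\X .
\end{equation}
Then there are $\varepsilon,C>0$ such that every state with $d(\Upsilon)\le\varepsilon$ satisfies
\begin{equation}\label{lyap}
C^{-1}d(\Upsilon)^2\le\mathcal L(\Upsilon)-\mathcal L(\Upsilon_*)\le Cd(\Upsilon)^2,
\end{equation}
and the dyon is orbitally stable.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop}}
We first choose a good representative. If $\Psi$ is replaced by $\Psi+u$ in the definition of $\|\cdot\|$, the norm changes at most by a factor $(1+C\|u\|)^2$, by the estimates giving \eqref{prod}. Hence a transformation that produces a representative of one state acts continuously on states, and $d$ is upper semicontinuous.

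Now take a convergent sequence of states having representatives with $\|u_m\|\le\frac12\|1-h\|_2$. The translations involved are bounded, because $|\Phi'|$ is gauge invariant. The gauge transformations relate connections bounded in $H^1_{loc}$, so they are bounded in $H^2_{loc}$. Thus weak limits of these representatives represent the limit state. It follows that $d$ is continuous where it is small, and that a state with small $d$ has a representative minimizing $\|u\|$.

We claim that this representative satisfies
\begin{equation}\label{orth}
|\langle u,v\rangle|\le C\|u\|^2\|v\|\qquad\forall v\in\N .
\end{equation}
Varying the gauge gives $\langle u,\gamma\theta+u\times\theta\rangle=0$. Moreover
\[
\langle u,u\times\theta\rangle=\int D_iu\cdot(u\times D_i\theta)+(\Phi\times a_i)\cdot\big(a_i\times(\Phi\times\theta)\big),
\]
which is $O(\|u\|^2\|\gamma\theta\|)$ by \eqref{prod}.

For translations we move the smooth equilibrium instead of $u$, as in \cite[Section 2]{DR}. Let $\tau_s(x)$ be the parallel transport of $A$ from $x+sc$ to $x$, and let $\Psi^s$ be the gauge transform of $\Psi(\cdot+sc)$ by $\tau_s$. Then $\partial_s\Psi^s=\tau_sT_c(\cdot+sc)$. Dominated convergence gives $\Psi^s=\Psi+sT_c+o(s)$ in $\X$. By minimality,
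\[
\|u\|^2\le(1+C|s||c|)\,\|u-sT_c+o(s)\|^2,
\]
so $|\langle u,T_c\rangle|\le C|c|\|u\|^2$. The $T_c$ add finitely many dimensions to the gauge directions, and \eqref{orth} follows. In particular $\operatorname{dist}(u,\N)\ge\frac12\|u\|$ if $u$ is small.

Gauss's law extends to $\theta\in\Y$. Applying it to $\theta=\Theta'-\nu\Phi'$, we obtain for \emph{every} $\alpha\in\Y$
\[
\mathcal L(\Upsilon)=\tfrac12\|E-D'\Theta'\|_2^2+\tfrac12\|\Pi-\Phi'\times\Theta'\|_2^2+S(u,\alpha).
\]
Taking $\alpha=0$ and a representative that nearly realizes $d$ gives the upper bound in \eqref{lyap}. For the lower bound take the minimal representative and $\alpha=\alpha_*(u)$. Then
\[
S(u,\alpha)-S(0,0)=\tfrac12\hat S(u)+O(\|u\|^3)\ge c\|u\|^2,
\]
while $D'\Theta'-D\Theta$ and $\Phi'\times\Theta'$ are $O(\|u\|)$ in $L^2$. This proves \eqref{lyap}. Stability follows from the conservation of $\mathcal L$ and the continuity of $d$. \qed

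\section{Main result}\label{s:main}
\begin{theorem}\label{main}
There are constants $0<\lambda_-<\lambda_+<\infty$ with the following property. Suppose that Hypothesis A holds, together with one of the conditions
\begin{enumerate}
\item[(i)] $\nu^2\le\frac12$, with $\lambda>0$ arbitrary;
\item[(ii)] $\lambda\ge\lambda_+$, with $\nu\in[0,1)$ arbitrary;
\item[(iii)] $\lambda\le\lambda_-$, with $\nu\in[0,1)$ arbitrary.
\end{enumerate}
Then \eqref{coer} and \eqref{lyap} hold, and the dyon is orbitally stable.
\end{theorem}

In particular the dyon is a strict local minimizer of the energy at fixed electric charge, modulo translations and gauge transformations. In the stability statement, the perturbation may have any shape and may change the charge.

The constants $\lambda_\pm$ do not depend on $\nu$, but they come from compactness arguments and are not explicit. We do not decide stability when $\lambda_-<\lambda<\lambda_+$ and $\nu^2>\frac12$.

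\section{Preparatory lemmas}\label{s:lemmas}
Hypothesis A is assumed from now on.

\subsection{The profile}
Set
\[
g=-w'/w,\qquad y=rg,\qquad\delta=\chi^2-g^2=b-g' .
\]
\begin{lemma}\label{profile}
The following hold on $(0,\infty)$.
\begin{enumerate}
\item $w'<0$, $0<k<h$, and $0<rh'/h<rk'/k\le1$.
\item $r(h-k)$, $r(h-j)$ and $r\chi^2$ are nondecreasing.
\item $\delta>0$ and $gw\le rb$.
\item If $\nu^2\le\frac12$, then $j\le g$, $j'\le b$ and $rjj'\le\chi^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equation for $k$ gives $k,k'>0$ and $(r^2(rk'-k))'\le0$, so $rk'\le k$. Also $(r^2(hk'-kh'))'=r^2qhk$, so $\rho=k/h$ increases to $1$. Put $p=rh'/h$ and $\tilde p=rk'/k>p$. The function $r^{-2}(r^2(h-k))'$ has derivative $-2b(h-k)-qh$ and tends to $0$. Therefore
\begin{equation}\label{gap}
r^{-2}\big(r^2(h-k)\big)'\ge\int_r^\infty qh,\quad\text{that is,}\quad\rho(2+\tilde p)\le2+p-I,\quad I=\frac rh\int_r^\infty qh .
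\end{equation}

We claim that $\rho^2(1+\tilde p)\le1+p$. If $p\ge0$, this follows from \eqref{gap}, since $(1+p)/(2+p)^2$ decreases on $[0,\infty)$. Otherwise $r$ lies in a maximal interval $(r_0,r_1)$ on which $h'<0$, with $0<r_0<r_1<\infty$. There $q$ increases, and $h''(r_1)\ge0$ gives $q(r_1)\le2/r_1^2$. As long as $rh$ increases, integration of \eqref{ode} from $r_0$ gives
\[
|p|\le r^2q/2\le r^2/r_1^2<1 .
\]
So $rh$ increases on the whole interval. Integration from $r$ to $r_1$ gives $r_1/r\ge1+|p|/2$. Consequently $|p|\le\frac23$ and
\[
I\ge r^2q\,(1-r/r_1)\ge\frac{2p^2}{2+|p|}\ge\big(1-\sqrt{1+p}\big)^2 .
\]
Thus $2\rho\sqrt{1+\tilde p}\le\rho(2+\tilde p)\le2\sqrt{1+p}$, which proves the claim.

It follows that $(r^2\chi^2)'=2rh^2\big(1+p-\nu^2\rho^2(1+\tilde p)\big)>0$. We have $r^2w''=(r^2\chi^2+w^2-1)w$. If $w'$ reached $0$ from below, the bracket would be nonnegative there and would increase from then on, contradicting $w\to0$. Hence $w'<0$. Likewise, if $h'$ reached $0$ from above, $2w^2/r^2-q$ would be nonpositive there and would decrease from then on, contradicting $h\to1$.

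(2) The function $r(1-k)$ is positive and concave, hence increasing, and it is bounded. Let $\sigma=(1-h)/(1-k)$, so that $\sigma<1=\sigma(0)$. The function $m=r^2(1-k)^2\sigma'$ satisfies
\[
m'=2w^2(1-h)\Big[\frac{\lambda r^2h(1+h)(1-k)}{2w^2}+1-\frac1\sigma\Big].
\]
On a maximal interval where $m>0$, which cannot start at $0$, the bracket starts nonnegative and increases. Then $m$ increases for all larger $r$ and $\sigma$ is unbounded, which is absurd. So $\sigma$ is nonincreasing and $r(h-k)=r(1-k)(1-\sigma)$ is nondecreasing. The other two statements follow.

(3) Since $\chi'^2\ge h'^2-j'^2$, equations \eqref{ode} give $(r^2\chi')'<2w^2\chi$. With $e=\chi-g$ and $\beta=b-\chi'$ we get
\[
e'=(\chi+g)e-\beta,\qquad(r^2\beta)'>-2w^2e,\qquad e(0)=0 .
\]
If $e$ took a negative value, there would be a point with $e<0<\beta$. These signs would persist and $e$ would decrease, so $g'\ge g^2-\chi^2$ would make $g$ blow up. Hence $e\ge0$. At a zero of $e$ we would have $\beta=0$ and $e''=-\beta'<0$. Thus $e>0$.

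Next, $Z=1-w^2-yw$ vanishes at $0$, and $\delta\ge0$ gives
\[
rZ'\ge w\big(y^2+(2w-1)y-(1-w^2)\big).
\]
Wherever $Z\le0$, the right side is at least $wy(y+w-1)>0$. So $Z\ge0$, which means $gw\le rb$.

(4) Let $m=r^2(b-j')$. Then
\[
m'=2w^2(g-j),\qquad m''=2w^2\big(m/r^2-(\chi^2-j^2)-(g-j)^2\big).
\]
By (2), $r^2(\chi^2-j^2)=r^2(h^2-k^2)+(1-2\nu^2)r^2k^2$ is nonnegative and nondecreasing. At the left end of a maximal interval where $m'<0$, we have $m\le r^2(\chi^2-j^2)$. Hence $m''<0$ on that interval, which is therefore unbounded. This contradicts $m'\to0$. So $m'\ge0$ and $m\ge0$. Finally $rjj'\le j^2\le\chi^2$.
\end{proof}

\subsection{Gauge fixing}
Put $G=D_ia_i+\Phi\times\varphi-\Theta\times\alpha$ and $K=S''+\|G\|_2^2$. Regard $(A,\Phi,\Theta)$ as a connection in five dimensions with signature $(+,+,+,+,-)$. The usual integration by parts gives
\begin{align}
K(u,\alpha)=\int\ &|Da|^2+\chi^2|a_\perp|^2+2F_{ik}\cdot(a_i\times a_k)\nonumber\\
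&+|D\varphi|^2+\chi^2|\varphi_\perp|^2+4D_i\Phi\cdot(a_i\times\varphi)-q|\varphi|^2+2\lambda h^2\varphi_\parallel^2\label{K}\\
&-|D\alpha|^2-\chi^2|\alpha_\perp|^2-4D_i\Theta\cdot(a_i\times\alpha).\nonumber
\end{align}
Since $K(0,\alpha)\le-(1-\nu^2)\|\alpha\|_\Y^2$, the form $\hat K(u)=\max_\alpha K(u,\alpha)$ is continuous on $\X$.

\begin{lemma}\label{reduce}
If $\hat K\ge0$ and $\ker\hat K\subset\N$, then \eqref{coer} holds.
\end{lemma}
\begin{proof}
We have $\hat K\ge K(\cdot,0)$. The latter is a coercive form plus a compact one, by the decay of $F$, $D\Phi$, $q$ and the bound $|a_i\times a_k|\le C|a||a_\perp|$. The usual weak convergence argument gives $\hat K(u)\ge c\operatorname{dist}(u,\ker\hat K)^2$.

Adding $(\gamma\theta,\Theta\times\theta)$ to $(u,\alpha_*(u))$ leaves $S''$ unchanged and replaces $G$ by $G-\mathcal P\theta$, where $\mathcal P\theta=-D_iD_i\theta+\chi^2\theta_\perp$. Hence
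\[
\hat K(u+\gamma\theta)=\hat S(u)+\max_{\beta\in\Y}\big(\|G-\mathcal P\theta-\Theta\times\beta\|_2^2-\|\beta\|_\Y^2\big)\le\hat S(u)+\frac{\|G-\mathcal P\theta\|_2^2}{1-\nu^2}.
\]
The operator $\mathcal P$ is self-adjoint on $H^2$ and injective, so $\mathcal P(C_c^\infty)$ is dense in $L^2$. The last term can therefore be made arbitrarily small.
\end{proof}

Below, lower bounds for $\hat K$ by integrals of nonnegative local expressions are proved for test fields. They extend to $\X$ by Fatou's lemma.

\subsection{Perturbations with $\varphi_\parallel=0$}
Let $t$ denote a unit vector tangent to the sphere, and let $t_1$, $t_2=n\times t_1$ be a tangent frame. Let $\nabla^S$ be the covariant derivative of the unit sphere, applied separately to normal and tangential parts. Then
\begin{equation}\label{frame}
rD_tv=\nabla^S_tv+w\,(n\times t)\times v,\qquad F(t_1,t_2)=-bn,\qquad F(n,t)=\frac{w'}r\,n\times t .
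\end{equation}

\begin{lemma}\label{bog}
Let $u\in\X$ with $\varphi_\parallel=0$. Put $a^\flat=a+D(n\times\varphi/h)$, and let $W$ be the endomorphism $t\mapsto a^\flat(t)_\perp$ of the tangent plane. With $\alpha=j\varphi/h$,
\begin{equation}\label{sos}
K(u,\alpha)\ge\int|G|^2+|\operatorname{curl}_Aa^\flat+a^\flat\times gn|^2+\delta\big(|a^\flat(n)_\perp|^2+|W|^2-2\det W\big).
\end{equation}
If the right side vanishes, then $u=\gamma\theta$ on $\R^3\setminus\{0\}$ for some $\theta$, and $u\in\N$.
\end{lemma}
\begin{proof}
For test fields, gauge invariance gives $S''(u,\alpha)=S''((a^\flat,0),0)$. We apply Bogomol'nyi's identity to the auxiliary field $\Gamma=gn$. By the Bianchi identity, $\int|B|^2+|D\Gamma|^2$ and $\int|B+D\Gamma|^2$ have the same second variation in $A$. By \eqref{frame}, $B+D\Gamma=-\delta\,n\otimes n$. Together with $\chi^2=g^2+\delta$, this gives equality in \eqref{sos}.

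Suppose that the right side vanishes. Then $a^\flat(n)_\perp=0$ and $rWt=c_1t+c_2\,n\times t$ for scalar functions $c_1,c_2$. Every $D(\vartheta n)$ solves $\operatorname{curl}_Aa+a\times\Gamma=0$. So we may subtract $D(c_1n/w)$ from $a^\flat$ and assume $ra^\flat(t)=c_2\,n\times t+(\omega\cdot t)n$, with $\omega$ tangent. The radial component of the equation reads, in distributions,
\[
w\omega=n\times\nabla^Sc_2,\qquad\operatorname{curl}^S\omega+2wc_2=0 .
\]
Thus $-\Delta^Sc_2=2w^2c_2$. As $0<2w^2<2$, we get $c_2=0$ and $\omega=0$. The other components give $a^\flat(n)=0$. Hence
\begin{equation}\label{theta}
u=\gamma\theta,\qquad\theta=c_1n/w-n\times\varphi/h .
\end{equation}

Finally $|\nabla|\theta||\le|a|$. So $\theta$ is bounded near $0$ and lies in $H^2_{loc}(\R^3)$, and $\int_{r>1}|\theta|^2r^{-4}<\infty$ by Hardy's inequality. For a standard cutoff $\zeta$ it follows that $\gamma(\zeta(\cdot/R)\theta)\to u$ in $\X$ as $R\to\infty$.
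\end{proof}

\subsection{Partial waves}
The form $K$ is invariant under simultaneous rotations of space and of the Lie algebra, and under $(u,\alpha)(x)\mapsto-(u,\alpha)(-x)$. Hence $\hat K$ splits according to angular momentum $J$ and parity. We call a field \emph{natural} if its components of angular momentum $J$ have parity $(-1)^J$. Components of the other parity have $\varphi_\parallel=0$ and are covered by Lemma~\ref{bog}. By Lemma~\ref{reduce} and Proposition~\ref{prop}, Theorem~\ref{main} is reduced to the statement
\begin{equation}\label{goal}
\hat K\ge0\ \text{ on natural fields, with equality only for the }T_c .
\end{equation}

Let $Y$ be a normalized real spherical harmonic of degree $J$. Put $L^2=J(J+1)$, $M^2=L^2-2$ and $e=\nabla^SY/L$. Let $\Sigma$ be the trace-free Hessian of $Y$, normalized in $L^2$. Natural fields are orthogonal sums of fields of the form
\begin{gather*}
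ra(t)=-\tfrac1{\sqrt2}UY\,n\times t+V\,n\times\Sigma t-N\big((n\times e)\cdot t\big)n,\qquad ra(n)=P\,n\times e,\\
r\varphi=\eta Yn+fe,\qquad r\alpha=\tilde\eta Yn+\tilde fe,
\end{gather*}
with coefficients depending on $r$. For $J=1$ there is no $V$. For $J=0$ only $U,\eta,\tilde\eta$ occur.

\begin{lemma}\label{waves}
On such fields,
\[
K=\int_0^\infty\Big(\mathcal G+\mathcal F_h(f,\eta)-\mathcal F_j(\tilde f,\tilde\eta)-q(f^2+\eta^2)+2\lambda h^2\eta^2\Big)dr,
\]
where
\begin{align*}
\mathcal G={}&U'^2+V'^2+P'^2+N'^2+\chi^2(U^2+V^2+P^2)+r^{-2}\mathcal M,\\
\mathcal M={}&(L^2-1+3w^2)U^2+(L^2-1-w^2)V^2+(L^2+1+w^2)P^2+(L^2+2w^2)N^2\\
&-2\sqrt2L\,U(P+wN)-2\sqrt2M\,V(P-wN)-4w(1+y)PN,\\
\mathcal F_h={}&f'^2+\eta'^2+\chi^2f^2+r^{-2}\big[(L^2-1+w^2)f^2+(L^2+2w^2)\eta^2-4Lwf\eta\big]\\
&-4h'Pf-\frac{4wh}r\big(Nf+\sqrt2U\eta\big),
\end{align*}
and $\mathcal F_j$ is obtained by replacing $h$ by $j$ in the last line.
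\end{lemma}
\begin{proof}
We use \eqref{frame} and the identities
\[
\nabla^Se=-\tfrac L2Y\,\mathrm{Id}+\tfrac M{\sqrt2}\Sigma,\qquad\operatorname{div}\Sigma=-\tfrac M{\sqrt2}e,\qquad\int_{S^2}|\nabla^S\Sigma|^2=L^2-4 .
\]
The angular part of $|Da|^2$ contributes to $\mathcal M$ the sum
\begin{align*}
&(wP-N)^2+\big(U-\tfrac{LP}{\sqrt2}\big)^2+\big(V-\tfrac{MP}{\sqrt2}\big)^2+\big(wU-\tfrac{LN}{\sqrt2}\big)^2+\big(wV+\tfrac{MN}{\sqrt2}\big)^2\\
&+\big(LU-\tfrac{P+wN}{\sqrt2}\big)^2+\big(\tfrac{MV}{\sqrt2}-P+wN\big)^2+\tfrac12(P-wN)^2+\tfrac12(L^2-6)V^2 .
\end{align*}
The curvature term contributes $-2(1-w^2)(U^2-V^2)-4wyPN$. The angular part of $|D\varphi|^2$ gives $r^{-2}$ times
\[
(L\eta-wf)^2+2(w\eta-Lf/2)^2+M^2f^2/2 .
\]
The last line of $\mathcal F_h$ comes from $D_n\Phi=h'n$ and $D_t\Phi=wht/r$.
\end{proof}

We shall use the ground state substitution. Let $v_i^*>0$ and $v_i=v_i^*z_i\in C_c^\infty(0,\infty)$. For signs $\epsilon_i$ and symmetric coefficients $c_{il}$,
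\begin{multline}\label{gs}
\int\sum_i(\epsilon_iv_i'^2+d_iv_i^2)-\sum_{i<l}c_{il}v_iv_l\\
=\int\sum_i\big(\epsilon_iv_i^{*2}z_i'^2+R_iv_i^*z_i^2\big)+\tfrac12\sum_{i<l}c_{il}v_i^*v_l^*(z_i-z_l)^2,
\end{multline}
with the residuals $R_i=-\epsilon_i(v_i^*)''+d_iv_i^*-\frac12\sum_{l\ne i}c_{il}v_l^*$.

For $J=0$ and $\alpha=0$, take $(U^*,\eta^*)=(yw,\,r^2h'/\sqrt2)$. By \eqref{ode} the residuals are $2w(\chi^2-rjj')$ and $\sqrt2\,rqh$. Hence
\begin{equation}\label{J0}
K(u,0)\ge\int_0^\infty\frac{2(\chi^2-rjj')}yU^2+\frac{2qh}{rh'}\eta^2+2ryw^2hh'\Big(\frac U{U^*}-\frac\eta{\eta^*}\Big)^2 .
\end{equation}

For $J\ge1$ write
\[
(U,P,N,f,\eta,\tilde f,\tilde\eta)=\big(gwz_1,\ gwz_2,\ rbz_3,\ whz_4,\ \tfrac{rh'}{\sqrt2}z_5,\ wjz_6,\ \tfrac{rj'}{\sqrt2}z_7\big).
\]
When $J=1$, the translation mode $(T_c,c_iD_i\Theta)$ corresponds to equal constant $z_i$. Differentiating \eqref{ode} shows that its residuals vanish. Therefore $\hat K(u+T_c)=\hat K(u)$, and for $J=1$
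\begin{equation}\label{J1}
K=\int_0^\infty(\mathsf G+\mathsf H-\mathsf E)\,dr,
\end{equation}
with the nonnegative densities
\begin{align*}
\mathsf G={}&g^2w^2(z_1'^2+z_2'^2)+r^2b^2z_3'^2+\frac{2g^2w^2}{r^2}(z_1-z_2)^2\\
&+\frac{2gw^2b}r\big[(z_1-z_3)^2+(1+y)(z_2-z_3)^2\big],\\
\mathsf H={}&w^2h^2z_4'^2+\tfrac12r^2h'^2z_5'^2+2w^2h^2b(z_3-z_4)^2\\
&+2w^2hh'\big[g(z_1-z_5)^2+g(z_2-z_4)^2+r^{-1}(z_4-z_5)^2\big].
\end{align*}
The electric density $\mathsf E$ is $\mathsf H$ with $(h,z_4,z_5)$ replaced by $(j,z_6,z_7)$.

For $J\ge2$ and $\alpha=0$, we subtract the $J=1$ expression from that of Lemma~\ref{waves}. Let $\mu=\sqrt2L-2$. The Higgs terms gain at least
\[
(L-\sqrt2)(L+\sqrt2-2)(f^2+\eta^2)/r^2\ge(f^2+\eta^2)/r^2,
\]
and the terms of $\mathcal M$ containing $V$ are at least $-2(P-wN)^2$. So, with $z_6=z_7=0$,
\begin{gather}
K(u,0)\ge\int_0^\infty\Big(\mathsf G+\mathsf H-\mathsf E+\chi^2V^2+\frac{f^2+\eta^2+\mathcal R}{r^2}\Big)dr,\label{J2}\\
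\mathcal R=M^2(U^2+P^2+N^2)-2\mu U(P+wN)-2(P-wN)^2 .\nonumber
\end{gather}

\section{Proof of Theorem~\ref{main}: the case $\nu^2\le\frac12$}\label{s:moderate}
We prove \eqref{goal}, using Lemma~\ref{profile} throughout. For $J=0$, \eqref{J0} shows directly that $\hat K(u)>0$ unless $u=0$.

\subsection{The case $J=1$}
We choose the electric potential by
\[
z_7=z_3,\qquad z_6=\tfrac12(z_2+z_3).
\]
Put $\sigma=z_1-z_3$ and $\tau=z_2-z_3$. Using $j\le g$, $j'\le b$, $gw\le rb$ and $r^2b\le1$, we find
\begin{align*}
\mathsf G-\mathsf E\ge{}&g^2w^2\big[z_1'^2+z_2'^2+\tfrac12z_3'^2-\tfrac14(z_2'+z_3')^2\big]\\
&+\frac{2gw^2b}r\Big[(1-y)\sigma^2+\frac{3+2y}4\tau^2+y(\sigma-\tau)^2\Big].
\end{align*}
The first bracket is at least $z_1'^2+\frac16z_3'^2\ge\frac17\sigma'^2$. Minimizing over $\tau$, the second is at least
\[
\Big(1-y+\frac{y(3+2y)}{3+6y}\Big)\sigma^2 .
\]
This is negative for large $y$, and we compensate with a Hardy inequality. Expand $\int g^2w^2(\sigma'-\frac23g\sigma)^2\ge0$, and use $g'\le b$ and $g^2\ge y^2b$. This gives
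\[
\int g^2w^2\sigma'^2\ge\int g^2w^2\big(\tfrac89g^2-2g'\big)\sigma^2\ge\int\frac{2gw^2b}r\big(\tfrac49y^3-y\big)\sigma^2 .
\]
Altogether,
\[
\int(\mathsf G-\mathsf E)\ge\frac1{63}\int\frac{2gw^2b}r\Big[63-51y+4y^3+\frac{42y}{1+2y}\Big]\sigma^2 .
\]
For $y\le1$ the bracket is at least $12$. For $y\ge1$ it is at least $77-51y+4y^3\ge77-17\sqrt{17}>0$.

Hence $\hat K(u)\ge\int\mathsf H\ge0$. If $\hat K(u)=0$, then $z_1,\dots,z_5$ are equal to a single constant, and $u$ is a translation mode.

\subsection{The case $J\ge2$}
Put $s=1-w^2$ and $\kappa=gw/(rb)\in(0,1]$. For $z_6=z_7=0$,
\[
r^2\mathsf E\le2s(U^2+P^2+\kappa^2N^2),\qquad r^2\mathsf G\ge2(U-P)^2+2s(P-\kappa N)^2 .
\]
Thus $r^2(\mathsf G-\mathsf E)+\mathcal R$ is bounded below by
\[
(M^2+2w^2)U^2+M^2P^2+(M^2-2w^2)N^2-2(\mu+2)UP-2\mu wUN+4(w-s\kappa)PN .
\]
Since $2M^2=(\mu+2)^2-4$, the derivative of this form with respect to $\mu$ is
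\[
(\mu+2)(U^2+P^2+N^2)-2U(P+wN)\ge0 .
\]
It is therefore enough to treat $J=2$, where $M^2=4$ and $\mu=2\sqrt3-2$. Minimizing over $U$ and multiplying by $4+2w^2$ leaves, in the variables $(P,N)$, the matrix
\[
\begin{pmatrix}4+8w^2&\ell\\ \ell&16-4w^4-\mu^2w^2\end{pmatrix},\qquad
\ell=\big[(4\sqrt3-4)w+4w^3\big]-\big[\kappa s(8+4w^2)\big].
\]
Both brackets lie in $[0,8]$, so $\ell^2\le64$. The product of the diagonal entries is at least $(4+8w^2)(16-7w^2)\ge64$. The matrix is thus nonnegative, and \eqref{J2} gives
\[
\hat K(u)\ge\int\mathsf H+\chi^2V^2+r^{-2}(f^2+\eta^2).
\]
The right side vanishes only for $u=0$. This proves case (i). \qed

\section{Proof of Theorem~\ref{main}: strong and weak coupling}\label{s:limits}
Call a natural field \emph{pinned at} $r_*$ if its $J=1$ coefficients $f$ vanish at $r_*$. Every natural field is the sum of a pinned field and a $T_c$. So \eqref{goal} holds as soon as $\hat K>0$ on nonzero fields pinned at one radius.

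In both cases we suppose that this fails along a sequence of dyons, with arbitrary $\nu\in[0,1)$. We then have pinned fields $u_m\ne0$ with $\hat K(u_m)\le0$. We omit the index on the dyons and pass to subsequences freely. All constants are uniform along the sequence.

\subsection{Strong coupling}\label{ss:strong}
Let $\lambda\to\infty$, and pin at the radius where $h(r_*)=\frac12$.

\emph{The profiles.} The function $hx_1/|x|$ is a positive supersolution of $-\Delta-q(r)$ in the half ball of radius $r$. Hence $r^2q\le C$. In particular $\lambda r_*^2\le C$, and $h\to1$ locally uniformly on $(0,\infty)$.

Since $g\le\chi\le1$, we have $w\ge e^{-r}$, and the equation for $k$ gives $k(1)\le1-c$. Lemma~\ref{profile}(2) then yields $\chi^2\ge c/r$ for $r\ge1$. By comparison in \eqref{ode}, $w\le Cr^{-2}$. Integrating the equations for $h$ and $k$, we obtain
\begin{equation}\label{unif}
|F|+|D\Phi|+|D\Theta|\le C\min(r^{-1},r^{-2}).
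\end{equation}
The profiles converge in $C^1_{loc}(0,\infty)$, and $q\to2w^2/r^2$ locally in the weak-$*$ sense. The limit has $h=1$, $\chi>0$ and $0<w<1$. It also has $\delta>0$, by the argument at a zero of $e$ in Lemma~\ref{profile}(3).

\emph{A uniform lower bound.} For pinned fields we claim that
\begin{equation}\label{core}
\int_{r<1}q|\varphi|^2\le CK((0,\varphi),0).
\end{equation}
For $J=0$ this follows from \eqref{J0}. For $J\ge2$ it follows from \eqref{J2} and $r^2q\le C$. For $J=1$, \eqref{J1} gives
\[
K((0,\varphi),0)\ge c\int_0^1h^2z_4'^2+\frac{hh'}r(z_4-z_5)^2 .
\]
Since $rh'\le h$, we have $q(f^2+\eta^2)\le Cqh^2z_4^2+Cr^{-1}hh'(z_4-z_5)^2$. Finally $z_4(r_*)=0$ and $h$ increases, so the Poincar\'e and Hardy inequalities give
\[
\int_0^1qh^2z_4^2\le\lambda\int_0^{r_*}h^2z_4^2+C\int_{r_*}^1\frac{z_4^2}{r^2}\le C\int_0^1h^2z_4'^2 .
\]
This proves \eqref{core}.

Put $\tn u^2=\int|Du|^2+\chi^2|u_\perp|^2+2\lambda h^2\varphi_\parallel^2$. This controls $\|\nabla u\|_2^2$, $\|u/r\|_2^2$ and $\int_{r>1}(|a_\perp|^2+|\varphi|^2)/r$. By \eqref{K}, \eqref{unif} and \eqref{core}, there is a fixed radius $r_0$ such that
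\begin{equation}\label{garding}
K(u,0)\ge c\tn u^2-C\int_{r<r_0}|u|^2\qquad\text{for pinned }u .
\end{equation}

\emph{The limit.} Normalize $\tn{u_m}=1$. Then $u_m\to u$ weakly in $\dot H^1$ and strongly in $L^2_{loc}$. The limit is natural, with $\varphi_\parallel=0$ and $\chi u_\perp\in L^2$. It is nonzero, by \eqref{garding} and $K(u_m,0)\le0$.

Let $K_\infty$ be \eqref{K} with the limiting coefficients, on fields with $\varphi_\parallel=0$. A natural test field $v$ of this kind is eventually pinned, as $r_*\to0$. Apply \eqref{garding} to $u_m-v$, expand, let $m\to\infty$, and then let $v\to u$. This gives
\[
K_\infty(u,0)\le\liminf K(u_m,0).
\]
For a test field $\alpha$, the difference $K(u_m,\alpha)-K(u_m,0)$ is affine in $u_m$ and converges. Hence $K_\infty(u,\alpha)\le0$ for all test fields $\alpha$, and by density for $\alpha=j\varphi$.

On the other hand, \eqref{sos} passes to the limit for test fields, and so holds for $K_\infty$. Its right side must vanish, and we obtain \eqref{theta}. Here $c_1=0$, since $W$ is trace-free for natural fields. Thus $\theta=-n\times\varphi$, and $G=0$ reads $\mathcal P\theta=0$. Testing with $\theta$ gives $\int|D\theta|^2+\chi^2|\theta|^2=0$. So $u=0$, a contradiction. This proves case (ii).

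\subsection{Weak coupling}
Let $\lambda\to0$. The electric field may now be much larger than the magnetic one, so we cancel it against the Higgs field. Write $(h,j)=\chi(\cosh\vartheta,\sinh\vartheta)$, and take $(\varphi,\alpha)=(\cosh\vartheta,\sinh\vartheta)\,\xi$. Then \eqref{K} becomes
\begin{multline}\label{Kxi}
\tilde K(a,\xi)=\int|Da|^2+|D\xi|^2+\chi^2(|a_\perp|^2+|\xi_\perp|^2)+2F_{ik}\cdot(a_i\times a_k)\\
+4D_i(\chi n)\cdot(a_i\times\xi)-\tilde q|\xi|^2+\Lambda\xi_\parallel^2,
\end{multline}
where
\begin{equation}\label{qt}
\Lambda=2\lambda h^2\cosh^2\vartheta,\qquad\tilde q=q\cosh^2\vartheta+\vartheta'^2=\frac{2w^2}{r^2}-\frac{\Delta\chi}\chi .
\end{equation}
By Lemma~\ref{profile}(1)--(2), $-\frac12\le r\chi'/\chi\le1$ and $0\le r\vartheta'\le1$. We pin at the radius $\varrho$ where $w(\varrho)=\frac12$.

\emph{The profiles.} We have $\log2=\int_0^\varrho g\le\int_0^\varrho\chi\le2\varrho\chi(\varrho)$. Also $\varrho\chi(\varrho)\le C$, by the equation for $w$ on $[\varrho/2,\varrho]$, where $\chi\ge\chi(\varrho)/2$ and $\frac12\le w\le1$. Hence, for $r\ge\varrho$,
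\[
c/(\varrho r)\le\chi^2\le Cr^2/\varrho^4,\qquad w\le C(\varrho/r)^4,
\]
and $w\ge c$ on $[0,2\varrho]$. Since $k/r$ decreases, $r^2k'\le C\varrho k(\varrho)$. It follows that $k(\varrho)\ge c$ and $1-h\le1-k\le C\varrho/r$.

We claim that $\varepsilon=\lambda\varrho^2/\chi^2(\varrho)$ tends to $0$. Integrating \eqref{gap} over $(0,\varrho)$ gives
\begin{equation}\label{small}
\chi^2(\varrho)\ge c\lambda\varrho\int_\varrho^\infty(1-h)\,dr .
\end{equation}
Moreover $(-\Delta+2\lambda)(1-h)\ge c\varrho^{-2}\mathbf 1_{\{\varrho<r<2\varrho\}}$. Testing this with a bump function yields $\int_\varrho^{2\varrho}(1-h)\ge c\varrho/(1+\lambda\varrho^2)$. With \eqref{small} we get $(\lambda\varrho^2)^2\le C\lambda(1+\lambda\varrho^2)$, so $\lambda\varrho^2\to0$. Convolution with the Yukawa kernel now gives $1-h\ge c\varrho/r$ for $\varrho\le r\le\lambda^{-1/2}$. Then \eqref{small} gives $1/\varepsilon\ge c|\log(\lambda\varrho^2)|$, which proves the claim.

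Next, $r^2\chi^2\vartheta'=\int_0^rt^2qhj\,dt$ shows that $\vartheta'\le C\lambda\varrho\cosh^2\vartheta$. On $[0,R\varrho]$ with $R\ge1$ we have $\cosh^2\vartheta\le R/\chi^2(\varrho)$. So $\varrho\vartheta'$, $\varrho^2\tilde q$ and $\varrho^2\Lambda$ tend to $0$ uniformly on each such interval. Using also $\vartheta'\le1/r$, we find a fixed $R_0$ such that
\begin{equation}\label{far}
\tilde q\le C\lambda(\varrho/r)\cosh^2\vartheta\le\Lambda\qquad\text{for }r\ge R_0\varrho .
\end{equation}

Now rescale so that $\varrho=1$, multiplying $\chi$ by $\varrho$, and $\tilde q$ and $\Lambda$ by $\varrho^2$. As $h$ increases and $\vartheta'\to0$, $\chi$ is uniformly bounded on $[0,1]$. The pair $(w,\chi)$ converges in $C^1_{loc}(0,\infty)$ to a solution of \eqref{ode} with $(h,j,\lambda)$ replaced by $(\chi,0,0)$. The limit inherits $\delta\ge0$ and $gw\le rb$, and satisfies $r^2\chi'=\int_0^r2w^2\chi>0$. It also has $g>0$, since at a zero of $g\ge0$ we would have $g''=-2b/r-2\chi\chi'<0$.

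Section~\ref{s:moderate} therefore applies to the limiting form $\tilde K_\infty$. That form is nonnegative on natural fields and vanishes only on translation modes.

\emph{The limit.} For $v=(a,\xi)$ put $\tn v^2=\int|Dv|^2+\chi^2|v_\perp|^2$. We check that \eqref{garding} holds for $\tilde K$, with no pinning. Near the origin the lower order coefficients of \eqref{Kxi} are $O(1/r)$. For large $r$ we have $|F|\le Cr^{-2}$, $|\chi'|\le C\chi^2r^{-1/2}$ and $w\chi/r\le Cr^{-4}$, and \eqref{far} takes care of $\xi_\parallel$. Finally, the last expression in \eqref{qt}, integrated by parts against a cutoff, gives
\[
\int_{r>2}\tilde q|\xi_\perp|^2\le C\int_{r>1}\frac{|\xi_\perp||D\xi|}r+\frac{|\xi_\perp|^2}{r^2}.
\]
Since $\chi^2\ge c/r$ for $r\ge1$, all these terms are absorbed outside a fixed ball.

Let $v_m$ correspond to $u_m$, with $\tn{v_m}=1$. We have $\tilde K(v_m)\le0$. As in Section~\ref{ss:strong}, $v_m$ has a nonzero weak limit $v$ with $\tilde K_\infty(v)\le0$. So $v$ is a translation mode. But $v$ is pinned at $r=1$, so $v=0$. This contradiction proves case (iii). \qed

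\section{On the link with the Prasad--Sommerfield limit}\label{s:link}
For $\lambda=0$ one has $\chi=g$, and the ratio of electric to magnetic charge is $\nu/\sqrt{1-\nu^2}$. In that limit, condition (i) says that the electric charge does not exceed the magnetic one. The angle $\vartheta$ is then constant, and a hyperbolic rotation relates the stationary perturbations of the dyon to those of the monopole \cite{HSV}. Formula \eqref{Kxi} uses the same rotation with a variable angle. Likewise, Lemma~\ref{bog} is the form that the identity of \cite{Bo,CPNS} takes for $\lambda>0$: the Higgs field is replaced by $gn$, and the error $\delta$ has a favourable sign.

Proposition~\ref{prop} and Lemmas~\ref{reduce}--\ref{waves} hold for all $\lambda>0$ and $0\le\nu<1$. For the parameters not covered by Theorem~\ref{main}, the only missing step is the one-dimensional statement \eqref{goal}.

\end{document}
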